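\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Spherical functions and H\"older domains]{A short proof that decay of spherical geometric functions implies H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casey, Engelstein and Toro showed that two disjoint open subsets of $\R^n$ have a common $C^{1,\beta}$ boundary if the first Dirichlet eigenvalues of their spherical slices approach that of a hemisphere at a power rate. We give a short, self-contained proof, the same for all $n\geq2$. It uses the first three eigenvalues of the sphere, rotations about two boundary points, and one radial convolution.

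The proof also works when the decay is imposed on the measure-theoretic function $\varepsilon_n$, which answers a question of the same authors. An appendix obtains the sharp exponent under either hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This article concerns the problem of recovering the regularity of a boundary from the way it divides small spheres. The problem comes from the study of harmonic measure on the two sides of a Jordan curve \cite{Bi87,BCGJ89}. Carleson's function $\varepsilon(x,r)$ records how far the longest arcs of $\partial B(x,r)$ on the two sides of the curve are from being semicircles. His $\varepsilon^2$-conjecture, settled by Jaye, Tolsa and Villa \cite{JTV21}, identifies the tangent points of the curve, up to a set of zero length, with the points where $\int_0^1\varepsilon(x,r)^2\,dr/r$ converges. Fleschler, Tolsa and Villa \cite{FTV23,FTV24} extended this to $\R^n$, with spectral quantities in the role of arc length.

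Two spherical functions attached to a pair of disjoint open sets $\Omega_1,\Omega_2$ appear below. The function $\lambda(x,r)$ compares the first Dirichlet eigenvalues of the slices $\Omega_i\cap\partial B(x,r)$ with that of a hemisphere (Definition \ref{d:lambda}). The function $\varepsilon_n(x,r)$ compares the slices, in measure, with two opposite hemispheres (Definition \ref{d:eps}). Our purpose is to give a simple proof of the main theorem of \cite{CET26}.

\begin{theorem}[Casey--Engelstein--Toro]\label{t:main}
Let $\Omega_1$ and $\Omega_2$ be disjoint open subsets of $\R^n$, $n\geq2$, and put $\Gamma=\partial\Omega_1\cup\partial\Omega_2$. Suppose that for some $\alpha\in(0,1)$ and $C_0,r_0>0$,
\begin{equation}\label{e:hyp}
\lambda(x,r)\leq C_0r^\alpha\qquad\text{whenever }x\in\Gamma\text{ and }0<r\leq r_0.
\end{equation}
Then $\partial\Omega_1=\partial\Omega_2$, and this set is a $C^{1,\beta}$-manifold of dimension $n-1$, for some $\beta>0$ depending only on $\alpha$.
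\end{theorem}

The proof gives $\beta=\alpha/(9+2\alpha)$. With a short additional iteration it yields the following stronger statement.

\begin{theorem}\label{t:sharp}
Theorem \ref{t:main} holds with $\beta=\alpha$. It also holds, again with $\beta=\alpha$, if $\lambda$ is replaced by $\varepsilon_n$ in \eqref{e:hyp}.
\end{theorem}

\begin{remark}
Both the optimal exponent and the case of $\varepsilon_n$ are posed as questions in \cite{CET26}. No exponent larger than $\alpha$ is possible. Indeed, for the two sides of the graph $z_n=|z'|^{1+\alpha}$, each rescaled slice lies between two caps $\{\theta\cdot\nu>\pm Cr^\alpha\}$, so both $\lambda$ and $\varepsilon_n$ are $O(r^\alpha)$.
\end{remark}

\subsection{Related literature}

Casey \cite{Ca24} proved that a Jordan curve on which $\varepsilon(x,r)$ has power decay is $C^{1,\beta}$, and \cite{CET26} refers to that work for $n=2$. For $n\geq3$, the proof in \cite{CET26} starts from the sharp quantitative Faber--Krahn inequality of Allen, Kriventsov and Neumayer \cite{AKN21} and shows that the slices are close to hemispheres in capacity. Corkscrew balls, built with a lemma from \cite{FTV23}, and a case analysis on intersecting spheres turn this into uniform closeness on each sphere. A further geometric argument compares different spheres, and a theorem of David, Kenig and Toro \cite[Proposition 9.1]{DKT01} finishes the proof.

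Independently, Tolsa and Wang \cite{TW26} proved that $\varepsilon_n(x,r)\leq Cr^\alpha$ characterizes $C^{1,\alpha}$ sets among bounded open sets with Ahlfors regular boundary. They use approximation by Lipschitz graphs and Littlewood--Paley theory. To drop Ahlfors regularity under a spectral hypothesis they invoke Theorem \ref{t:main}; under \eqref{e:hyp} this combination gives $\beta=\alpha/2$. Theorem \ref{t:sharp} shows that decay of $\varepsilon_n$ implies $C^{1,\alpha}$ regularity with no assumption on the boundary.

Our proof of Theorem \ref{t:main} uses none of these results. Beyond basic real analysis, it needs only the expansion of a function in spherical harmonics.

\subsection{Strategy of the proof}

Let $f=\mathbf 1_{\Omega_1}-\mathbf 1_{\Omega_2}$. The usual obstacle is that the best hemisphere on $\partial B(x,r)$ might turn rapidly as $r$ varies. We never compare two such hemispheres. There are three steps.
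\begin{enumerate}
\item[(i)] (Spectral gap) Almost minimizers on the two slices combine into a function of mean zero with Rayleigh quotient close to $n-1$. Such a function is almost linear, so $\varepsilon_n$ is small.
\item[(ii)] (Translations) If $\varepsilon_n$ is small, a small rotation about a point of $\Gamma$ barely changes $f$ in $L^1$, however the hemispheres are oriented. A rotation about one point followed by the inverse rotation about another is a translation. So small translations barely change $f$ either.
\item[(iii)] (Flatness) The convolution of $f$ with a radial kernel almost vanishes on $\Gamma$. We choose the kernel so that the gradient of the convolution is large at a given point of $\Gamma$. By (ii) this gradient is almost constant nearby, so $\Gamma$ lies close to a hyperplane.
\end{enumerate}

The test function in (i) is classical. It is the one used to show that hemispheres form the spectral minimal $2$-partition of the sphere; see \cite[Section 7.1]{HHT09}. Spheres about two different centers are played against each other, in other ways, in \cite{FTV23,Ca24,CET26}. Convolutions with fixed smooth radial kernels were used for Carleson's conjecture in \cite{JTV21}, and later in \cite{FTV23,TW26}. As far as we know, the new points are the estimate in (ii) and the use in (iii) of a kernel adapted to $f$.

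\subsection{Outline of the article}

Section \ref{s:prelim} contains the definitions. Section \ref{s:analytic} carries out step (i). Section \ref{s:geometric} carries out steps (ii) and (iii) and ends with the proof of Theorem \ref{t:main}. Appendix \ref{s:sharp}, which that proof does not use, proves Theorem \ref{t:sharp}.

\section{Preliminaries}\label{s:prelim}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$. Let $\sigma$ be surface measure on $\Sph$, normalized to have mass one. For every unit vector $\nu$ we have $\int(\theta\cdot\nu)^2\,d\sigma=1/n$ and
\begin{equation}\label{e:band}
\sigma\{\theta:|\theta\cdot\nu|\leq\tau\}\lesssim\tau\qquad(\tau\geq0).
\end{equation}

Throughout, $\Omega_1,\Omega_2\subset\R^n$ are disjoint and open, $n\geq 2$, and
\[
\Gamma=\partial\Omega_1\cup\partial\Omega_2,\qquad f=\mathbf 1_{\Omega_1}-\mathbf 1_{\Omega_2},\qquad V_i(x,r)=\{\theta\in\Sph:x+r\theta\in\Omega_i\}.
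\]
The function $f$ vanishes on $\Gamma$ and is locally constant off $\Gamma$. In particular, a connected set that meets both $\Omega_1$ and $\Omega_2$ meets $\Gamma$.

\begin{definition}[$\lambda$-function]\label{d:lambda}
For open $V\subset\Sph$, let $\lambda_1(V)$ be the infimum of $\int|\nabla u|^2d\sigma/\int u^2d\sigma$ over nonzero $u\in C_c^\infty(V)$, so that $\lambda_1(\emptyset)=\infty$. Set
\[
\lambda(x,r)=|\lambda_1(V_1(x,r))-(n-1)|+|\lambda_1(V_2(x,r))-(n-1)|.
\]
\end{definition}

\begin{definition}[$\varepsilon_n$-function]\label{d:eps}
Set
\[
\varepsilon_n(x,r)=\min_{\nu\in\Sph}\sigma\{\theta:f(x+r\theta)\neq\sgn(\theta\cdot\nu)\}.
\]
\end{definition}

Up to the normalization of $\sigma$, these are the functions used in \cite{CET26}. The minimum exists by continuity in $\nu$. If $\nu$ attains it, then
\begin{equation}\label{e:L1}
\int|f(x+r\theta)-\sgn(\theta\cdot\nu)|\,d\sigma\leq2\varepsilon_n(x,r),\qquad \sigma(V_i(x,r))\geq\tfrac12-\varepsilon_n(x,r).
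\end{equation}

\begin{definition}[Flatness]
Let $x\in\Gamma$ and let $N$ be a unit vector. We say that $\Gamma$ is \emph{$\eta$-flat in $\cB(x,s)$}, with normal $N$, if
\[
f(z)=\sgn((z-x)\cdot N)\qquad\text{for all }z\in\cB(x,s)\text{ with }|(z-x)\cdot N|>\eta s.
\]
\end{definition}

Flatness confines $\Gamma\cap\cB(x,s)$ to a slab, because $f=0$ on $\Gamma$. There is an easy converse.

\begin{lemma}\label{l:sep}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $x\in\Gamma$, $\varepsilon_n(x,s)\leq1/4$, $0<\eta\leq\eta_0$ and $|N|=1$. If $|(y-x)\cdot N|\leq\eta s$ for all $y\in\Gamma\cap\cB(x,s)$, then $\Gamma$ is $\eta$-flat in $\cB(x,s)$, with normal $N$ or $-N$.
\end{lemma}

\begin{proof}
The convex sets $D^\pm=\{z\in\cB(x,s):\pm(z-x)\cdot N>\eta s\}$ miss $\Gamma$, so $f$ is constant on each. By \eqref{e:band}, they cover more than three quarters of $\partial B(x,s)$ if $\eta_0$ is small. By \eqref{e:L1}, each $\Omega_i$ covers at least a quarter. Hence the two constants are $1$ and $-1$.
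\end{proof}

\section{The Analytic Argument}\label{s:analytic}

Eigenvalues enter the proof of Theorem \ref{t:main} only through the next lemma. The estimate is known with exponent $1/2$, as a consequence of quantitative Faber--Krahn inequalities \cite{FTV24,CET26}. Any positive exponent suffices here, and $1/3$ is elementary.

\begin{lemma}\label{l:gap}
For all $x\in\R^n$ and $r>0$ we have $\varepsilon_n(x,r)\lesssim\lambda(x,r)^{1/3}$.
\end{lemma}

\begin{proof}
We may assume $\lambda(x,r)<1$. Fix $\mu\in(\lambda(x,r),1)$, write $V_i=V_i(x,r)$, and choose nonzero $u_i\in C_c^\infty(V_i)$ with Rayleigh quotient at most $n-1+\mu$. Choose $c_1,c_2>0$ so that the Lipschitz function
\[
w=c_1|u_1|-c_2|u_2|
\]
has mean zero and $\|w\|=1$, where $\|\cdot\|$ is the norm of $L^2(\sigma)$. The supports of $u_1$ and $u_2$ are disjoint, so $\|\nabla w\|^2\leq n-1+\mu$.

The first three distinct eigenvalues of $-\Delta$ on $\Sph$ are $0$, $n-1$ and $2n$. The first two eigenspaces consist of the constants and of the linear functions. So we can write $w(\theta)=p\,\theta\cdot\nu+\psi(\theta)$, with $p\geq0$, $|\nu|=1$ and $\psi$ orthogonal to both eigenspaces. Then $p^2/n+\|\psi\|^2=1$, and
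\[
n-1+\mu\geq\|\nabla w\|^2\geq(n-1)(1-\|\psi\|^2)+2n\|\psi\|^2.
\]
Thus $\|\psi\|^2\leq\mu/(n+1)\leq1/3$, and $p^2\geq2n/3>1$.

Now $w\leq0$ off $V_1$ and $w\geq0$ off $V_2$. So wherever $f(x+r\theta)\neq\sgn(\theta\cdot\nu)$ we have $w(\theta)\,(\theta\cdot\nu)\leq0$, and hence $|\psi(\theta)|\geq|\theta\cdot\nu|$. By \eqref{e:band} and Chebyshev's inequality,
\[
\varepsilon_n(x,r)\leq\sigma\{|\theta\cdot\nu|\leq\mu^{1/3}\}+\sigma\{|\psi|>\mu^{1/3}\}\lesssim\mu^{1/3}.
\]
Let $\mu$ decrease to $\lambda(x,r)$.
\end{proof}

\section{The Geometric Argument}\label{s:geometric}

We now show that smallness of $\varepsilon_n$ forces flatness. The first two lemmas are stated at unit scale. They assume that, for some $\delta\in(0,1/4]$,
\begin{equation}\label{e:unit}
0\in\Gamma,\qquad\varepsilon_n(x,t)\leq\delta\quad\text{for all }x\in\Gamma\cap\cB(0,1)\text{ and }0<t\leq10.
\end{equation}

\begin{lemma}\label{l:trans}
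If \eqref{e:unit} holds and $|h|\leq1$, then
\[
\int_{B(0,1)}|f(z+h)-f(z)|\,dz\lesssim|h|^{1/2}+\delta.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Rotations.} Let $R\in SO(n)$ and let $\|R-I\|$ denote the operator norm. For unit vectors $\theta$ and $\nu$, the signs of $R\theta\cdot\nu$ and $\theta\cdot\nu$ can differ only if $|\theta\cdot\nu|\leq\|R-I\|$. Apply \eqref{e:band} and \eqref{e:L1} on each sphere about $x\in\Gamma\cap\cB(0,1)$, and integrate in the radius. This gives
\begin{equation}\label{e:rot}
\int_{B(0,10)}|f(x+Rz)-f(x+z)|\,dz\lesssim\|R-I\|+\delta.
\end{equation}

\noindent\textbf{Step 2: Special translations.} The unit sphere is connected, and it meets both $\Omega_1$ and $\Omega_2$ by \eqref{e:L1}. So it contains a point $v\in\Gamma$. Given a unit vector $a$, let $R$ be the rotation in a $2$-plane containing $v$ and $a$ that sends $v$ to $a$. Then $\|R-I\|=|v-a|$, and
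\[
|f(Rz+v-a)-f(Rz)|\leq|f(v+R(z-v))-f(z)|+|f(z)-f(Rz)|.
\]
Integrate over $z\in B(0,9)$, use \eqref{e:rot} with $x=v$ and with $x=0$, and substitute $\zeta=Rz$:
\begin{equation}\label{e:special}
\int_{B(0,9)}|f(\zeta+v-a)-f(\zeta)|\,d\zeta\lesssim|v-a|+\delta.
\end{equation}

\noindent\textbf{Step 3: All translations.} Since $n\geq2$, every vector of length at most $2$ is a sum of two unit vectors. So there are unit vectors $a_1,\dots,a_4$ with
\[
a_1+a_2=(2-|h|)v,\qquad a_3+a_4=(2-|h|)v+h.
\]
Both sums have inner product at least $2-2|h|$ with $v$. The identity $|v-a_i|^2+|v-a_j|^2=4-2v\cdot(a_i+a_j)$ then gives $|v-a_i|\leq2|h|^{1/2}\leq 2$ for every $i$. Moreover
\[
h=(v-a_1)+(v-a_2)-(v-a_3)-(v-a_4).
\]
Translate by these four vectors in turn. The ball $B(0,1)$ stays inside $B(0,9)$ throughout, so \eqref{e:special} applies to each of the four moves. The triangle inequality finishes the proof.
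\end{proof}

\begin{lemma}\label{l:flat}
There are $\delta_0\in(0,1/4]$ and $C_1>0$, depending only on $n$, such that if \eqref{e:unit} holds with $\delta\leq\delta_0$, then $\Gamma$ is $C_1\delta^{1/3}$-flat in $\cB(0,\delta^{2/3})$.
\end{lemma}

\begin{proof}
For $0<t\leq1$ let $m(t)=\int f(t\theta)\,\theta\,d\sigma(\theta)\in\R^n$. If $\nu$ attains $\varepsilon_n(0,t)$ and $\delta_0\leq1/(4n)$, then \eqref{e:L1} gives
\[
|m(t)|\geq m(t)\cdot\nu\geq\int|\theta\cdot\nu|\,d\sigma-2\delta\geq\frac1n-2\delta\geq\frac1{2n}.
\]
Hence some coordinate $m_j$ satisfies $\int_0^1|m_j(t)|\,t^{n-1}dt\gtrsim1$. Define
\[
K(z)=\int_{\min(|z|,1)}^1\sgn m_j(t)\,dt,\qquad U(y)=\int f(y+z)K(z)\,dz.
\]
The kernel $K$ is radial, $1$-Lipschitz and supported in $\cB(0,1)$. Since $f$ is bounded and $\nabla K\in L^1$, the function $U$ is $C^1$, with
\[
\nabla U(y)=-\int f(y+z)\nabla K(z)\,dz=\int_{B(0,1)}f(y+z)\,\sgn(m_j(|z|))\,\frac z{|z|}\,dz.
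\]
It has three properties.
\begin{enumerate}
\item[(a)] $|U(y)|\lesssim\delta$ for $y\in\Gamma\cap\cB(0,1)$. Indeed, $K$ is radial, and by \eqref{e:L1} the mean of $f$ over $\partial B(y,t)$ is at most $2\delta$ in absolute value for $t\leq 1$.
\item[(b)] $|\nabla U(0)|\gtrsim1$, because $\partial_jU(0)=\mathcal H^{n-1}(\Sph)\int_0^1|m_j(t)|\,t^{n-1}dt$.
\item[(c)] $|\nabla U(h)-\nabla U(0)|\lesssim|h|^{1/2}+\delta$ for $|h|\leq1$, by Lemma \ref{l:trans}.
\end{enumerate}
Let $s=\delta^{2/3}$ and $y\in\Gamma\cap\cB(0,s)$. By the mean value theorem, (a) and (c),
\[
|y\cdot\nabla U(0)|\leq|U(y)-U(0)|+s\sup_{|h|\leq s}|\nabla U(h)-\nabla U(0)|\lesssim\delta+s^{3/2}=2\delta^{1/3}s.
\]
By (b), the unit vector $N=\nabla U(0)/|\nabla U(0)|$ satisfies $|y\cdot N|\leq C_1\delta^{1/3}s$ for all such $y$. If $C_1\delta_0^{1/3}\leq\eta_0$, Lemma \ref{l:sep} gives the conclusion.
\end{proof}

It remains to pass from flatness to a graph. This is a standard two-sided variant of \cite[Proposition 9.1]{DKT01}, and we include the proof.

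\begin{lemma}\label{l:graph}
Let $\beta\in(0,1)$ and $L,s_0>0$. Suppose that $\Gamma$ is $Ls^\beta$-flat in $\cB(x,s)$ for all $x\in\Gamma$ and $0<s\leq s_0$. Then near each of its points, in suitable orthonormal coordinates, $\Gamma$ is the graph of a $C^{1,\beta}$ function, with $\Omega_1$ above it and $\Omega_2$ below it. In particular $\partial\Omega_1=\partial\Omega_2=\Gamma$.
\end{lemma}

\begin{proof}
Let $N(x,s)$ be a normal for $\cB(x,s)$. We claim that if $x,y\in\Gamma$, $\cB(y,t)\subset\cB(x,s)$ and $s/2\leq t\leq s\leq s_0$, then
\begin{equation}\label{e:normals}
d:=|N(x,s)-N(y,t)|\leq8Ls^\beta.
\end{equation}
If not, the point $z=y+t(N(x,s)-N(y,t))/d$ of $\cB(y,t)$ satisfies
\[
(z-y)\cdot N(x,s)=-(z-y)\cdot N(y,t)=td/2>2Ls^{1+\beta}.
\]
Flatness in $\cB(y,t)$ gives $f(z)=-1$. Since $|(y-x)\cdot N(x,s)|\leq Ls^{1+\beta}$, flatness in $\cB(x,s)$ gives $f(z)=1$. This contradiction proves the claim.

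Below, $C$ depends only on $L$ and $\beta$. Summing \eqref{e:normals} with $y=x$ over dyadic scales shows that $N(x)=\lim_{s\to0}N(x,s)$ exists and that $|N(x)-N(x,s)|\leq Cs^\beta$. Then \eqref{e:normals} with $s=2t=2|x-y|$ gives
\begin{equation}\label{e:holder}
|N(x)-N(y)|\leq C|x-y|^\beta\qquad\text{for }x,y\in\Gamma,\ |x-y|\leq s_0/2.
\end{equation}
Also, for $x\in\Gamma$ and $0<|z-x|\leq s_0$, flatness in $\cB(x,|z-x|)$ gives
\begin{equation}\label{e:cusp}
f(z)=\sgn((z-x)\cdot N(x))\qquad\text{if }|(z-x)\cdot N(x)|>C|z-x|^{1+\beta}.
\end{equation}

Choose coordinates $z=(z',z_n)$ in which a given point of $\Gamma$ is the origin and $N(0)=e_n$. Let $Q=\{|z'|\leq\rho,\ |z_n|\leq\rho\}$. If $\rho$ is small, then \eqref{e:holder} gives $|N(x)-e_n|\leq1/4$ on $\Gamma\cap Q$, and \eqref{e:cusp} gives
\begin{equation}\label{e:cone}
f(z)=\sgn(z_n-x_n)\qquad\text{if }x\in\Gamma\cap Q,\ z\in Q,\ |z_n-x_n|>\tfrac12|z-x|.
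\end{equation}
Taking $x=0$ shows that the top of $Q$ lies in $\Omega_1$ and the bottom in $\Omega_2$. So each vertical segment joining them meets $\Gamma$. By \eqref{e:cone} it does so in exactly one point $(z',g(z'))$, with $\Omega_1$ above and $\Omega_2$ below, and $g$ is Lipschitz. By \eqref{e:cusp}, $|(y-x)\cdot N(x)|\leq C|y-x|^{1+\beta}$ for $x,y\in\Gamma\cap Q$. Hence $g$ is differentiable in $\{|x'|<\rho\}$, with $\nabla g(x')=-N(x)'/N(x)_n$ for $x=(x',g(x'))$. This gradient is $\beta$-H\"older by \eqref{e:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:gap}, there is $M>0$ such that, with $\gamma=\alpha/3$,
\begin{equation}\label{e:epsdecay}
\varepsilon_n(x,t)\leq Mt^\gamma\qquad\text{for }x\in\Gamma,\ 0<t\leq r_0.
\end{equation}
Let $x\in\Gamma$, and let $r\leq r_0/10$ be so small that $\delta:=M(10r)^\gamma\leq\delta_0$. The sets $(\Omega_i-x)/r$ satisfy \eqref{e:unit}. By Lemma \ref{l:flat}, $\Gamma$ is $C_1\delta^{1/3}$-flat in $\cB(x,s)$, where $s=r\delta^{2/3}$. This $s$ is a constant multiple of $r^{(3+2\gamma)/3}$. So it takes every value in an interval $(0,s_0]$ independent of $x$, and
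\[
C_1\delta^{1/3}=Ls^\beta,\qquad\beta=\frac{\gamma}{3+2\gamma},
\]
with $L$ depending only on $n$, $M$ and $\gamma$. Lemma \ref{l:graph} completes the proof.
\end{proof}

\begin{remark}
The conclusion near a point $x_0\in\Gamma$ uses \eqref{e:hyp} only at centers close to $x_0$. So if \eqref{e:hyp} is assumed only for $x\in\Gamma\cap W$, with $W$ open, the conclusion holds in $W$.
\end{remark}

\appendix
\section{The Sharp Exponent}\label{s:sharp}

Once $\Gamma$ is known to be flat, its regularity is governed by the imbalance
\[
b(x,r)=\Big|\int f(x+r\theta)\,d\sigma\Big|=|\sigma(V_1(x,r))-\sigma(V_2(x,r))|.
\]
By \eqref{e:L1}, $b\leq2\varepsilon_n$. To compare $b$ with $\lambda$ we use the classical Faber--Krahn inequality on the sphere \cite{Sp73,FH76}: if $V\subset\Sph$ is open, $0<\sigma(V)<1$, and $V^*$ is an open cap of the same measure, then $\lambda_1(V^*)\leq\lambda_1(V)$.

\begin{lemma}\label{l:balance}
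For all $x\in\R^n$ and $r>0$ we have $b(x,r)\lesssim\lambda(x,r)$.
\end{lemma}

\begin{proof}
Since the sets $V_i=V_i(x,r)$ are disjoint, it suffices to show that $\frac12-\sigma(V_i)\lesssim\lambda(x,r)$. We may assume $0<\sigma(V_i)<\frac12$. Then $V_i^*=\{\theta_n>a\}$ with $0<a<1$, and $\frac12-\sigma(V_i)\lesssim a$ by \eqref{e:band}. The function $u=\theta_n-a$ vanishes on $\partial V_i^*$. In $V_i^*$ it satisfies $0<u<1$ and
\[
-\Delta u=(n-1)(u+a)\geq(n-1)(1+a)u.
\]
Integrating against the positive first eigenfunction of $V_i^*$ gives $\lambda_1(V_i^*)\geq(n-1)(1+a)$. By the Faber--Krahn inequality, $a\leq\lambda(x,r)$.
\end{proof}

The rest is an improvement of flatness in the style of De Giorgi and Campanato. We repeat the argument of Lemma \ref{l:flat}, now with a fixed smooth kernel.

\begin{lemma}\label{l:improve}
There are $\eta_1,C_2>0$, depending only on $n$, with the following property. Let $0\in\Gamma$, let $\Gamma$ be $\eta$-flat in $\cB(0,1)$ with $\eta\leq\eta_1$, and let $b(y,t)\leq\delta$ for all $y\in\Gamma$ and $0<t\leq1$. Then for some unit vector $\widetilde N$,
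\[
|y\cdot\widetilde N|\leq C_2(\eta|y|^2+\delta)\qquad\text{for all }y\in\Gamma\cap\cB(0,1/2).
\]
\end{lemma}

\begin{proof}
Let $N$ be the normal and put $f_0(z)=\sgn(z\cdot N)$. Fix a radial $K\in C_c^\infty(B(0,1/2))$ with $K\geq0$ and $K(0)>0$, and write
\[
U:=f*K=f_0*K+E.
\]
Here $f_0*K(y)=H(y\cdot N)$, where $H$ is a smooth odd function, determined by $K$, with $H'(0)>0$. Since $\int_{B(0,1)}|f-f_0|\lesssim\eta$, we have $|\nabla E|+|\nabla^2E|\lesssim\eta$ in $\cB(0,1/2)$. In particular $|\nabla U(0)|\gtrsim1$ if $\eta_1$ is small.

Let $y\in\Gamma\cap\cB(0,1/2)$. Then $|y\cdot N|\leq\min(\eta,|y|)$. As $H''(0)=0$, Taylor's formula gives
\[
|U(y)-U(0)-y\cdot\nabla U(0)|\lesssim|y\cdot N|^3+\eta|y|^2\lesssim\eta|y|^2.
\]
Finally $|U(y)|+|U(0)|\lesssim\delta$, because $K$ is radial. Take $\widetilde N=\nabla U(0)/|\nabla U(0)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
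Under either hypothesis, Lemma \ref{l:balance} or the bound $b\leq2\varepsilon_n$ gives $b(x,t)\leq At^\alpha$ for some $A>0$, all $x\in\Gamma$ and all $t\leq r_0$. Also \eqref{e:epsdecay} holds for some $\gamma>0$, and this is all that the proof of Theorem \ref{t:main} used to obtain flatness.

Let $\eta=\min(\eta_0,\eta_1)$, and fix $q\in(0,1/2]$ with $2C_2q\leq q^\alpha$. By the proof of Theorem \ref{t:main}, we can choose $s_1\leq r_0$ so small that $As_1^\alpha\leq\eta q^2$ and, for every $x\in\Gamma$, the set $\Gamma$ is $\eta$-flat in $\cB(x,s_1)$ and $\varepsilon_n(x,t)\leq1/4$ for $t\leq s_1$.

We show by induction on $k\geq0$ that $\Gamma$ is $\omega_k$-flat in $\cB(x,q^ks_1)$, where $\omega_k=\eta q^{k\alpha}$. Assume this for some $k$, and rescale the ball to $\cB(0,1)$. Lemma \ref{l:improve} applies with $\delta=A(q^ks_1)^\alpha\leq\omega_kq^2$. It gives
\[
|y\cdot\widetilde N|\leq2C_2\omega_kq^2\leq\omega_{k+1}q\qquad\text{for all }y\in\Gamma\cap\cB(0,q),
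\]
and Lemma \ref{l:sep} completes the induction.

For $0<s\leq s_1$, choose $k$ with $q^{k+1}s_1<s\leq q^ks_1$. Then $\Gamma$ is $(\omega_k/q)$-flat in $\cB(x,s)$, and $\omega_k/q\leq\eta q^{-1-\alpha}(s/s_1)^\alpha$. Now apply Lemma \ref{l:graph} with $\beta=\alpha$.
\end{proof}

\end{document}
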